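\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\hght}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\length}{\ell}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\ehk}{\eh_{HK}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Semi-continuity of the Hilbert-Kunz multiplicity]
{A short proof of upper semi-continuity of the Hilbert-Kunz multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
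We give a short proof of Smirnov's theorem on upper semi-continuity of the
Hilbert-Kunz multiplicity. It uses neither F-finiteness nor uniform convergence,
and it treats all locally equidimensional excellent rings at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a commutative Noetherian ring $R$ of prime characteristic $p$, and write $q = p^e$.
To a prime ideal $\mf p$ one attaches the numbers
\[
f_q(\mf p) = \frac{\length (R_{\mf p}/\mf p^{[q]}R_{\mf p})}{q^{\hght \mf p}},
\]
where $\length$ is the length and $\mf p^{[q]} = (a^q \mid a \in \mf p)$.
They were first studied by Kunz (\cite{Kunz1, Kunz2}). Monsky (\cite{Monsky}) proved that they
converge as $q \to \infty$, and the limit $\ehk(\mf p)$ is the Hilbert-Kunz multiplicity of $\mf p$.

Larger values of $\ehk$ indicate worse singularities, so one expects $\ehk$ to be
upper semi-continuous: the sets $\{\mf p \mid \ehk(\mf p) < a\}$ should be open.
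For a fixed function $f_q$ this is known from the work of Kunz and Shepherd-Barron
(\cite{Kunz2, ShepherdBarron}). The question for the limit was raised by Enescu and Shimomoto
(\cite{EnescuShimomoto}). Smirnov (\cite{Smirnov}) answered it for locally equidimensional rings
that are F-finite or essentially of finite type over an excellent local ring.

The earlier proofs estimate the rate of convergence of $f_q$ uniformly in the prime ideal.
Smirnov does so for F-finite domains. For the second class of rings he completes the base,
passes to an F-finite extension by the Gamma construction, and proves relative versions of the estimates.
Polstra (\cite{Polstra}) obtained uniform convergence on the whole spectrum, again by reduction
to the F-finite case. Starting from one of his bounds, Polstra and Tucker (\cite{PolstraTucker})
gave a short argument for reduced F-finite rings. Finally, Lyu and Meng (\cite{LyuMeng}) extended
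the theorem to all locally equidimensional excellent rings, and beyond, by proving
a uniform version of the Cohen-Gabber theorem.

We prove the theorem in another way. The Hilbert-Kunz multiplicity of a \emph{parameter} ideal
is easy to bound from above near $\mf p$, because a single colength gives an almost sharp bound.
The same goes for any module of finite length that is extended from a Noether normalization of
$\widehat{R_{\mf p}}$. An explicit formula shows that, for a large power $Q$ of $p$, the module
$R_{\mf p}/\mf p^{[Q]}R_{\mf p}$ is a direct summand of such a module up to a small error.
This is a statement about two maps between modules of finite length, so it spreads
to a neighborhood of $\mf p$ by clearing denominators. The theorem then follows by comparing
the lengths of two images.

There is no division into cases and no reduction to domains or to F-finite rings.
We do not use generic freeness, the Gamma construction, the Cohen-Gabber theorem,
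or semi-continuity of $f_q$. From excellence we need only that $R$ is catenary and that each
$R/\mf p$ is regular on a nonempty open set.

Section~\ref{prelim} collects standard length inequalities. The two maps are constructed in
Section~\ref{extended}, and Section~\ref{final} derives the theorem from them.

\section{Preliminaries}\label{prelim}

Rings are commutative, Noetherian, and of characteristic $p$, and modules are finitely generated.
The letters $q = p^e$, $q_0$, $Q$, and $t$ stand for powers of $p$.
We write $V(I)$ and $D_s$ for the usual closed and principal open subsets of $\Spec R$.

Let $F^e$ be the Frobenius functor of Peskine and Szpiro, that is, base change along $a \mapsto a^q$.
It is right exact, it commutes with base change along any ring homomorphism,
and $F^e(R/I) = R/I^{[q]}$. If $A$ is a regular local ring of dimension $d$, then $F^e$ is exact
(\cite{Kunz1}), so $\length(F^eN) = q^d\length(N)$ for every $A$-module $N$ of finite length.

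It is convenient to have a notation for the usual filtration argument.

\begin{definition}
For an ideal $I$ and an $R$-module $M$, let $\nu_I(M)$ be the least $n$ such that
$M$ has generators $u_1, \ldots, u_n$ with
\[
Iu_i \subseteq Ru_1 + \cdots + Ru_{i-1} \quad \text{for } 1 \leq i \leq n,
\]
or $\infty$ if there is no such $n$.
For a module over an $R$-algebra $S$, $\nu_I$ means $\nu_{IS}$ computed over $S$.
\end{definition}

Thus $\nu_I(M) \leq n$ says that $M$ has a filtration by $n$ quotients of $R/I$.

\begin{lemma}\label{filt}
Let $I$ be an ideal of $R$ and $M$ be an $R$-module.
\begin{enumerate}
\item If $R$ is local and $I \neq R$, then $\nu_I(M) \leq \length(M)$.
\item If $S$ is an $R$-algebra, then $\nu_I(S \otimes_R M) \leq \nu_I(M)$ and, for all $e \geq 0$,
\[
\length_S(S \otimes_R F^eM) \leq \nu_I(M)\, \length_S(S/I^{[q]}S).
\]
\item For every prime $\mf p$ there is $s \notin \mf p$ with $\nu_I(M_s) \leq \nu_I(M_{\mf p})$.
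\item If $I$ is generated by $h$ elements, then $\length(R/I^{[q]}) \leq q^h \length(R/I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a composition series. For (2), the elements $1 \otimes u_i$ satisfy the definition
after any base change, with respect to the extended ideal; apply this to $R \to S$ and to its
composition with the $q$th power map. For (3), clear denominators.
For (4), list the $q^h$ monomials in the generators of $I$ with all exponents less than $q$
in order of decreasing degree. They show that $\nu_I(R/I^{[q]}) \leq q^h$.
\end{proof}

Our lower bounds come from two basic facts on the Hilbert-Samuel multiplicity
(\cite[Section~4.7]{BrunsHerzog}): the associativity formula, and the fact that the multiplicity
of a system of parameters is at most its colength, with equality in the Cohen-Macaulay case.
We use them in the following form. Let $R$ be local, let $\mf p$ be a prime such that $R/\mf p$
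is Cohen-Macaulay, and let $\ul x$ lift a system of parameters of $R/\mf p$.
If $W$ is an $R$-module with $\Supp W \subseteq V(\mf p)$, then
\begin{equation}\label{mult}
\length(W/\ul x W) \geq \eh(\ul x, W) = \length\big(R/(\mf p, \ul x)\big)\, \length(W_{\mf p}).
\end{equation}

The next lemma is due to Kunz (\cite{Kunz2}). We include the short proof
of Huneke and Yao (\cite{HunekeYao}).

\begin{lemma}\label{monotone}
If $R$ is catenary and locally equidimensional, then $\ehk(\mf p) \leq \ehk(\mf q)$
for all primes $\mf p \subseteq \mf q$.
\end{lemma}
\begin{proof}
We may assume that $(R, \mf q)$ is local and $\dim R/\mf p = 1$, so that
$\hght \mf q = \hght \mf p + 1$. Take $x \in \mf q \setminus \mf p$ and let $I = (\mf p, x)$.
By (\ref{mult}) for the parameter $x^q$ and the module $R/\mf p^{[q]}$, and by Lemma~\ref{filt}(1),(2),
\[
q\, \length(R/I)\, \length(R_{\mf p}/\mf p^{[q]}R_{\mf p})
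\leq \length(R/I^{[q]}) \leq \length(R/I)\, \length(R/\mf q^{[q]}).
\]
Hence $f_q(\mf p) \leq f_q(\mf q)$ for all $q$.
\end{proof}

\section{Hilbert-Kunz estimates for extended modules}\label{extended}

In this section $(R, \mf m)$ is any local ring of dimension $d$, and $J$ is the ideal generated by
a system of parameters $y_1, \ldots, y_d$. By Cohen's structure theorem, the completion
$T = \widehat R$ has a coefficient field $k$ and is a finite extension of the power series ring
$A = k[[y_1, \ldots, y_d]]$. Let $\mf n$ be the maximal ideal of $A$ and $r$ be the rank of $T$ over $A$.

The length of a $T$-module is the same over $T$ and over $A$. Modules of finite length over $R$ and
over $T$ are the same objects, and this identification respects $\length$, $\nu_J$, and $F^e$.
Also, for an $A$-module $E$ and $0 \neq b \in A$ we have
\begin{equation}\label{small}
\length\big(E/(b, \mf n^{[q]})E\big) = O(q^{d-1}),
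\end{equation}
because $\dim E/bE < d$ and $\mf n^{dq} \subseteq \mf n^{[q]}$.
(If $d = 0$, then $b$ is a unit and the length is zero.)

\begin{lemma}\label{rank}
If $N$ is an $A$-module of finite length, then
\[
\lim_{q \to \infty} \length\big(F^e(T \otimes_A N)\big)/q^d = r\, \length(N).
\]
In particular, taking $N = k$, we get $\lim_{q \to \infty} \length(R/J^{[q]})/q^d = r$.
\end{lemma}
\begin{proof}
Choose $A$-linear maps $A^r \to T$ and $T \to A^r$ that become isomorphisms over the fraction field
of $A$. Both cokernels are quotients of $(A/bA)^\mu$ for some $b \neq 0$ and some $\mu$.
Tensoring the two maps with $L = F^eN$ and using Lemma~\ref{filt}(1),(2), we get
\[
|\length(T \otimes_A L) - r\, \length(L)| \leq \mu\, \length(L/bL)
\leq \mu\, \length(N)\, \length\big(A/(b, \mf n^{[q]})\big).
\]
The right side is $O(q^{d-1})$ by (\ref{small}), while
$T \otimes_A L = F^e(T \otimes_A N)$ and $\length(L) = q^d \length(N)$.
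\end{proof}

The main step is to show that $R/\mf m^{[Q]}$ is nearly a direct summand of a module
$T \otimes_A N$. The proof combines two classical devices. One is Ore's observation (\cite{Ore})
that an algebraic element is a root of an additive polynomial. The other is the element
$g(Z)/(Z - w)$ from the theory of the different. The idea of controlling Frobenius through
separability over a Noether normalization goes back to Hochster and Huneke
(\cite[Section~6]{HochsterHuneke}). It was used to obtain uniform convergence in
\cite{PolstraTucker, SmirnovFamilies, LyuMeng}.

\begin{proposition}\label{key}
For every $\varepsilon > 0$ there are a power $Q$ of $p$, an $R$-module $P$ of finite length,
and $R$-linear maps
\[
R/\mf m^{[Q]} \xrightarrow{\ \iota\ } P \xrightarrow{\ \pi\ } R/\mf m^{[Q]}
\]
such that
\[
r\, \length(\coker \pi\iota) < \varepsilon Q^d
\qquad \text{and} \qquad
\lim_{q \to \infty} \length(F^eP)/q^d \geq r\, \nu_J(P).
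\]
\end{proposition}
\begin{proof}
Let $\mf m = (z_1, \ldots, z_v)$. Since $T$ has finite rank over $A$, for each $i$ there is a
nontrivial $A$-linear relation among $z_i, z_i^p, z_i^{p^2}, \ldots$. The $p$th power of such a
relation is another one, so we may assume that the lowest exponent that occurs is the same number
$q_0$ for all $i$. Then $w_i = z_i^{q_0}$ is a root of a polynomial
\[
g_i(Z) = a_iZ + a_{i1}Z^p + a_{i2}Z^{p^2} + \cdots \in A[Z], \qquad a_i \neq 0.
\]
Write $g_i(Z) = (Z - w_i)h_i(Z)$ in $T[Z]$. Differentiation gives $h_i(w_i) = a_i$.

For $Q \geq q_0$, let
\[
N = A[Z_1, \ldots, Z_v]\big/\big(\mf n^{[Q]},\ g_i(Z_i),\ Z_i^{Q/q_0} \mid 1 \leq i \leq v\big)
\]
and $P = T \otimes_A N$. The $A$-module $N$ has finite length, and $\nu_J(P) \leq \length(N)$
by Lemma~\ref{filt}(1),(2). So the second inequality follows from Lemma~\ref{rank}.

The substitution $Z_i \mapsto w_i$ sends the defining relations of $N$ into $\mf m^{[Q]}T$,
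so it gives a $T$-algebra map $\pi \colon P \to T/\mf m^{[Q]}T = R/\mf m^{[Q]}$.
Next, let $u = h_1(Z_1) \cdots h_v(Z_v) \in P$. Since $g_i(Z_i) = 0$ in $P$, we have
$w_iu = Z_iu$, and therefore
\[
z_i^Qu = w_i^{Q/q_0}u = Z_i^{Q/q_0}u = 0.
\]
Thus $1 \mapsto u$ defines a map $\iota \colon R/\mf m^{[Q]} \to P$.

The composition $\pi\iota$ is multiplication by $a = a_1 \cdots a_v$, a nonzero element of $A$
that does not depend on $Q$. Its cokernel is a quotient of $T/(a, \mf n^{[Q]})T$, so it has length
$O(Q^{d-1})$ by (\ref{small}). Hence the first inequality holds when $Q$ is large.
\end{proof}

\section{Proof of the main theorem and final remarks}\label{final}

As in \cite{Smirnov}, the main theorem compares $\ehk(\mf p)$ with the value at a general point
of $V(\mf p)$. From \cite{Kunz2, ShepherdBarron, Smirnov} we also take the device of
making $R/\mf p$ regular and working modulo its regular parameters.

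\begin{theorem}\label{main}
Let $\mf p$ be a prime ideal of a ring $R$ such that the regular locus of $R/\mf p$ contains a
nonempty open set. For every $\varepsilon > 0$ there is $s \notin \mf p$ such that
\[
\ehk(\mf q) < \ehk(\mf p) + \varepsilon \quad \text{for all } \mf q \in D_s \cap V(\mf p).
\]
\end{theorem}
\begin{proof}
We first choose the open set. Let $d = \hght \mf p$, and let $J \subseteq \mf p$ be generated by $d$
elements that form a system of parameters of $R_{\mf p}$. Apply Proposition~\ref{key} to $R_{\mf p}$,
and keep the notation $r$ and $Q$. Finitely presented modules and maps between them involve only
finitely many denominators. So, after inverting an element outside $\mf p$, we have $R$-modules and maps
\[
M \xrightarrow{\ \iota\ } P \xrightarrow{\ \pi\ } M, \qquad M = R/\mf p^{[Q]},
\]
whose localizations at $\mf p$ are those of the proposition. Put
\[
C = \coker \pi\iota, \quad W = \coker \iota, \quad m = \length(C_{\mf p}), \quad n = \nu_J(P_{\mf p}).
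\]
Since $mr < \varepsilon Q^d$, Lemma~\ref{rank} lets us fix $t$ so large that
$\rho = \length(R_{\mf p}/J^{[t]}R_{\mf p})/t^d$ satisfies
\begin{equation}\label{choice}
(m + n)\rho - nr < \varepsilon Q^d.
\end{equation}
By the hypothesis and Lemma~\ref{filt}(1)--(3), after inverting one more element outside $\mf p$
we may assume that $R/\mf p$ is regular and
\begin{equation}\label{spread}
\nu_J(C) \leq m, \qquad \nu_J(P) \leq n, \qquad \nu_{\mf p}(R/J^{[t]}) \leq \rho t^d.
\end{equation}
In particular, $\Supp F^eW \subseteq \Supp P \subseteq V(J) = V(\mf p)$ for all $e$.

We now prove the inequality for every prime $\mf q \supseteq \mf p$. Let $\ul x = x_1, \ldots, x_h$
in $R_{\mf q}$ lift a regular system of parameters of $R_{\mf q}/\mf pR_{\mf q}$.
Then $S = R_{\mf q}/(\ul x)$ is a local ring with maximal ideal $\mf pS$.
For an $R$-module $X$ supported in $V(\mf p)$, write
\[
\lambda_q(X) = \length(S \otimes_R F^eX) < \infty.
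\]

Apply the right exact functor $S \otimes_R F^e(-)$ to $\iota$ and $\pi$. The image of the composition
is a quotient of the image of the first map, so
\begin{equation}\label{images}
\lambda_q(M) - \lambda_q(C) \leq \lambda_q(P) - \lambda_q(W).
\end{equation}
By (\ref{spread}) and Lemma~\ref{filt}(2), $\length(S/J^{[t]}S) \leq \rho t^d$.
For $q \geq t$, Lemma~\ref{filt}(4) applied to $J^{[t]}S$ then gives $\length(S/J^{[q]}S) \leq \rho q^d$.
Using (\ref{spread}) and Lemma~\ref{filt}(2) again, we obtain
\begin{equation}\label{upper}
\lambda_q(C) + \lambda_q(P) \leq (m + n)\rho q^d.
\end{equation}
On the other hand, (\ref{mult}) over $R_{\mf q}$ and right exactness of $F^e$ give
\begin{equation}\label{lower}
\lambda_q(W) \geq \length(F^eW_{\mf p}) \geq \length(F^eP_{\mf p}) - \length(F^eM_{\mf p}).
\end{equation}

Finally, $F^eM = R/\mf p^{[Qq]}$ and $\mf qR_{\mf q} = (\mf p, \ul x)R_{\mf q}$.
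So Lemma~\ref{filt}(4), applied to the ideal $(\ul x)$ of $R_{\mf q}/\mf p^{[Qq]}R_{\mf q}$, shows that
$\length(R_{\mf q}/\mf q^{[Qq]}R_{\mf q}) \leq (Qq)^h\lambda_q(M)$.
Since $\hght \mf q \geq d + h$, this and (\ref{images})--(\ref{lower}) yield, for $q \geq t$,
\[
f_{Qq}(\mf q) \leq \frac{\lambda_q(M)}{(Qq)^d}
\leq f_{Qq}(\mf p) + \frac{1}{Q^d}\left((m + n)\rho - \frac{\length(F^eP_{\mf p})}{q^d}\right).
\]
Let $q \to \infty$. By Proposition~\ref{key} and (\ref{choice}),
\[
\ehk(\mf q) \leq \ehk(\mf p) + \frac{(m + n)\rho - nr}{Q^d} < \ehk(\mf p) + \varepsilon. \qedhere
\]
\end{proof}

An excellent ring is catenary, and all its primes satisfy the hypothesis of Theorem~\ref{main}.
Algebras essentially of finite type over an excellent ring are excellent
(see \cite[Section~34]{Matsumura} for these facts), and so are F-finite rings
(\cite[Theorem~2.5]{Kunz2}). Thus Theorem~\ref{main} contains the main theorem of \cite{Smirnov},
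and semi-continuity follows in the usual way.

\begin{corollary}
Let $R$ be a catenary, locally equidimensional ring such that the regular locus of $R/\mf p$ contains
a nonempty open set for every prime $\mf p$. Then $\ehk$ is upper semi-continuous on $\Spec R$.

This applies to every locally equidimensional excellent ring, in particular to those that are
F-finite or essentially of finite type over an excellent local ring.
\end{corollary}
\begin{proof}
Nagata's criterion (\cite[22.B]{Matsumura}) says that a set $U \subseteq \Spec R$ is open if it is
stable under generalization and, for each $\mf p \in U$, contains a nonempty open subset of $V(\mf p)$.
The set $U = \{\mf p \mid \ehk(\mf p) < a\}$ has the first property by Lemma~\ref{monotone}.
It has the second by Theorem~\ref{main} with $\varepsilon = a - \ehk(\mf p)$.
\end{proof}

\begin{remark}
The element $s$ in Theorem~\ref{main} depends on $\varepsilon$ through $Q$ and $t$.
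Some dependence is unavoidable: Smirnov showed that the Brenner-Monsky hypersurface has a
one-dimensional prime $\mf p$ such that $\ehk(\mf q) > \ehk(\mf p)$ at every closed point
$\mf q$ of $V(\mf p)$, see \cite{Smirnov, SmirnovEqui}.
\end{remark}

\begin{remark}
The Noether normalization is chosen at the single prime $\mf p$. Only the finite length data of
Proposition~\ref{key} are carried to other primes, so the completions and residue fields at
different primes never have to be compared. This is why F-finiteness plays no role.
The longer arguments of \cite{Polstra, PolstraTucker, LyuMeng} also give a uniform rate of convergence
and lower semi-continuity of the F-signature, which we do not recover here.
\end{remark}

\end{document}
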